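\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{{\mathbb N}_0}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\ch}{{\rm ch\,}}
\newcommand{\ep}{\epsilon}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\centerline{\bf A Clebsch-Gordan decomposition for the classical groups}
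\centerline{\bf in positive characteristic}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

Let $G$ be a general linear, symplectic or special orthogonal group in characteristic $p$ (odd in the last two cases), with natural module $E$. We decompose into indecomposables every tensor product of $m$ symmetric and divided powers of $E$ and $E^*$, of arbitrary degrees, when $G$ has rank at least $m^2+3m+4$. The multiplicities are weight multiplicities of simple modules for a subgroup scheme, usually not reduced, of the Howe dual group. For symmetric powers of the natural $\GL_n$-module and their duals it is enough that $n\geq m$. The case $n=m=2$ is the rule of Donkin and Martin.

\section*{Introduction}

Throughout, $K$ is an algebraically closed field of prime characteristic $p$ and $E$ is a $K$-space of dimension $N$. The group $G$ is one of $\GL(E)$, $\Sp(E)$ and $\SO(E)$, and $n$ is its rank. In the last two cases we suppose that $p$ is odd, and we identify $E^*$ with $E$.

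A finite dimensional module $V$ has symmetric powers $S^rV$ and divided powers $D^rV=(S^r(V^*))^*$. For $\GL(E)$ and $\Sp(E)$ the modules $S^rE$ and $D^rE$ are the induced and Weyl modules whose highest weight is $r$ times that of $E$.

Donkin and Martin, \cite{DM}, found the indecomposable summands of $S^rE\otimes D^sE$ for $\SL_2$. Our aim is to solve the corresponding problem for all the classical groups and for any number of factors, provided that the rank is large compared with that number. We extend their terminology as follows.

\begin{definition}
A Clebsch-Gordan module with $m$ factors is a direct summand of a module $F_1\otimes\cdots\otimes F_m$, where each $F_a$ is a symmetric or divided power of $E$ or of $E^*$.
\end{definition}

Fix the type of each factor, and write $M(\gamma)$ for the product with degrees $\gamma=(\gamma_1,\ldots,\gamma_m)$. To these data we attach a semisimple group $G'$, of type $A_{m-1}$, $D_m$ or $C_m$, and a Levi subgroup $L'$ which records which factors are divided powers. Let $G'_1$ be the first Frobenius kernel of $G'$. We shall construct pairwise non-isomorphic indecomposable modules $Y(\lambda)$, indexed by an explicit set of sequences, and prove that
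$$M(\gamma)\cong\bigoplus_\lambda Y(\lambda)^{\oplus w(\lambda,\gamma)}$$
when $n\geq m^2+3m+4$ (Theorem 3.3). Here $w(\lambda,\gamma)$ is a weight multiplicity of a simple module for the group scheme $G'_1L'$. It is given by a product over the base $p$ digits of a weight, in which the lowest digit is read in $G'$ and all the others in $L'$. The bound on $n$ depends neither on $p$ nor on $\gamma$. We deduce a rule for decomposing the tensor product of two indecomposable Clebsch-Gordan modules.

If $G=\GL_n$ and each factor has the form $S^rE$ or $(S^rE)^*$, then $L'=G'$ and the result holds for all $n\geq m$. For instance, for $n\geq2$ the summands of $S^rE\otimes(S^sE)^*$ correspond to the integers $0\leq u\leq\min(r,s)$ for which $\binom{r+s+n-1-u}{u}$ is prime to $p$. Putting $n=2$ gives the rule of \cite{DM}. On the other hand $S^rE\otimes D^sE$, which agrees with this module for $\SL_2$, has at most $p$ indecomposable summands once $n\geq14$.

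In characteristic zero the decomposition is given by Howe duality, \cite{Howe}, \cite{KV}. The difficulty in characteristic $p$ is that the dual algebra need not supply all homomorphisms when the degrees are large compared with the rank. We show that it supplies all of them modulo the radical.

The case in which $G=\GL_n$, $n\geq m$ and all factors have the form $S^rE$ is known. The summands are then injective polynomial modules and the multiplicities are weight multiplicities for $\GL_m$, see \cite{Kl}, \cite{Do}. That result is the model for ours. Tensor products of exterior powers are tilting modules, and Howe duality for them is established in \cite{Do} and \cite{AR}. A version involving duals, in characteristic zero, is in \cite{QS}. Symmetric powers for symplectic and orthogonal groups are related to the Young modules of Brauer algebras in \cite{DT} and \cite{HK}, mainly when the rank is at least the total degree. For other forms of the Clebsch-Gordan problem see \cite{DH} and \cite{BDM}, on simple modules in rank one and two, and \cite{Gr}, where one distinguished summand of a product of Weyl modules is studied for any simple group.

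We do not treat tensor products of arbitrary induced and Weyl modules, and we do not claim that the quadratic bound on $n$ is best possible. Our general reference for algebraic groups and their algebras of distributions is \cite{RAG}.

\section{The dual algebra and its simple modules}

Fix $m$ with $1\leq m\leq n$. For each $a\in\{1,\ldots,m\}$, which we call a column, fix a module $E_a\in\{E,E^*\}$ and a sign $\sigma_a=\pm1$. For $\gamma\in\N^m$ let $M(\gamma)$ be the tensor product whose $a$th factor is $S^{\gamma_a}E_a$ if $\sigma_a=1$ and $D^{\gamma_a}E_a$ if $\sigma_a=-1$. We put $\bM=\bigoplus_\gamma M(\gamma)$.

Let $\ep_1,\ldots,\ep_m$ be the standard basis of $\Z^m$. The root system $\Phi$ consists of
\begin{align*}
&\pm(\ep_b-\ep_a),&&\hbox{for $a<b$ with $E_a=E_b$;}\\
&\pm(\ep_b+\ep_a),&&\hbox{for $a<b$ with $E_a=E_b^*$;}\\
&\pm2\ep_a,&&\hbox{for all $a$, if $G=\SO(E)$.}
\end{align*}
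It has type $A_{m-1}$, $D_m$ or $C_m$ according as $G$ is $\GL(E)$, $\Sp(E)$ or $\SO(E)$. We put
$$|\gamma|=\sum_a\gamma_a,\qquad\sigma(\gamma)=\sum_a\sigma_a\gamma_a,\qquad\ell(\gamma)=\sum_aa\gamma_a.$$
The positive roots are those with $\ell(\alpha)>0$. Let $G'$ be the simply connected group with root system $\Phi$. Let $P'$ be the parabolic subgroup whose roots satisfy $\sigma(\alpha)\leq0$, and let $L'$ be its Levi subgroup, with roots $\Phi_0=\{\alpha\in\Phi\mid\sigma(\alpha)=0\}$. We use $\Phi_0\cap\Phi^+$ as the positive system for $L'$. Let $d$ be the number of roots with $\sigma(\alpha)=2$, so that $d\leq m(m+1)/2$.

All these objects have split forms over $\Z_{(p)}$. Over ${\mathbb Q}$ the space $\bM$ is the polynomial ring $S(E_1\oplus\cdots\oplus E_m)$, and we have the following operators $X_\alpha:M(\gamma)\to M(\gamma+\alpha)$.
\begin{itemize}
\item For $\alpha=\ep_a-\ep_b$ it is the polarisation which moves a vector from column $b$ to column $a$.
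\item For $\alpha=\ep_a+\ep_b$ it is multiplication by the standard invariant in $E_a\otimes E_b$ (by half its image in $S^2E_a$, if $a=b$).
\item For $\alpha=-\ep_a-\ep_b$ it is the sum of all contractions of a vector in column $a$ with a vector in column $b$ (over unordered pairs, if $a=b$).
\end{itemize}
It is classical, \cite{Howe}, that these commute with $G$ and are, up to sign, the root vectors of a Chevalley basis of the Lie algebra of $G'$. The coroot $H_\alpha$ acts on $M(\gamma)$ as $\langle\gamma+\delta,\alpha^\vee\rangle$, where $\delta=(N/2,\ldots,N/2)$. These numbers lie in $\Z_{(p)}$.

To see which divided powers of the $X_\alpha$ are integral we use differential operators. Put $V_a=E_a$ if $\sigma_a=1$ and $V_a=E_a^*$ if $\sigma_a=-1$, and put $V=\bigoplus_aV_a$. Then $\bS=S(V)$ is a polynomial ring in variables $t_{ia}$, and we have the algebra of differential operators
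$$\D=\bigoplus_{r',r\geq0}S^{r'}V\otimes D^rV^*.$$
It has a basis of monomials in the $t_{ia}$ and the divided derivatives $\partial_{ia}^{(k)}$, with the $t_{ia}$ written on the left. The displayed decomposition is $G$-stable, and the action on $\bS$ identifies the $(r',r)$ component with $\Hom_K(\bS_r,\bS_{r'})$, where $\bS_r=S^rV$.

The algebra $\D$ also acts $G$-equivariantly on $\bM$. In a column with $\sigma_a=1$ we use the usual action. In a column with $\sigma_a=-1$, the space $V_a$ acts on $D(E_a)$ by contraction and $D^kV_a^*=D^kE_a$ acts by $(-1)^k$ times multiplication. Equivalently, we identify the divided monomial with exponents $(k_i)$ with $\prod_it_{ia}^{-1-k_i}$, and work with Laurent polynomials modulo the monomials having a non-negative exponent.

In these terms the $X_\alpha$ are, up to sign, the following elements of $\D^G$. Those with $\sigma(\alpha)=2$ are the basic quadratic invariants $q_1,\ldots,q_d\in\bS$. Those with $\sigma(\alpha)=0$ are the polarisations between columns with $V_a=V_b$. Those with $\sigma(\alpha)=-2$ are the contractions $\Delta_1,\ldots,\Delta_d$ of $\bS$.

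\begin{lemma}
If $\sigma(\alpha)\leq0$ then $X_\alpha^{(k)}=X_\alpha^k/k!$ lies in $\D$ over $\Z_{(p)}$. Over $K$ the operators $\Delta_i^{(k)}$ commute with multiplication by $p$th powers in $\bS$.
\end{lemma}

\begin{proof}
Each such $X_\alpha$ is a signed sum of commuting terms of the form $t\partial'$, $\partial\partial'$ or $\partial^2/2$, where the prime indicates a different variable. The $k$th divided powers of these terms are
$$t^k\partial'^{(k)},\qquad k!\,\partial^{(k)}\partial'^{(k)},\qquad1\cdot3\cdots(2k-1)\,\partial^{(2k)}.$$
This gives integrality. Modulo $p$ the last two vanish unless they involve only derivatives $\partial^{(j)}$ with $j<p$, and those commute with $p$th powers.
\end{proof}

Let $U_{\Z_{(p)}}$ be the subring of Kostant's form generated by the Lie algebra of $G'$ and the distributions of $P'$. Since the latter preserve the Lie algebra under the adjoint action, this ring is spanned by the products of a monomial in the $X_\alpha$, $\sigma(\alpha)=2$, with a distribution of $P'$. Its associated graded ring is commutative. So it has, for any ordering, a basis of ordered monomials in the following elements: the $X_\alpha^k$ with $\sigma(\alpha)=2$, the $X_\alpha^{(k)}$ with $\sigma(\alpha)\leq0$, and the $\binom{H_\alpha}{k}$ with $\alpha$ simple. (Forms with divided powers on one side only are familiar from mixed quantum groups, see \cite{Ga}.) We put $U=K\otimes U_{\Z_{(p)}}$. By Lemma 1.1, $U$ acts on $\bM$ by $G$-homomorphisms.

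By a weight module we mean a $\Z^m$-graded $U$-module, with finite dimensional components, on whose component of degree $\gamma$ each $\binom{H_\alpha}{k}$ acts as $\binom{\langle\gamma+\delta,\alpha^\vee\rangle}{k}$. Submodules are understood to be graded. The usual Verma module construction gives, for each $\lambda\in\Z^m$, a unique simple weight module $\sL(\lambda)$ with lowest weight $\lambda$.

We now write down its character. Regard $\eta=-\lambda-\delta$ as a $p$-adic weight of $G'$, through its values on the coroots. Write $\eta=\eta_0+p\eta'$ with $\eta_0$ a restricted weight of $G'$. Then expand the restriction of $\eta'$ to the derived group of $L'$ as $\sum_{i\geq1}p^{i-1}\eta_i$, with each $\eta_i$ restricted. For the simple module $L(\nu)$ of highest weight $\nu$, for either group, put
$$c(\nu)=\sum_\beta\dim L(\nu)^{\nu-\beta}\,e^\beta,$$
where $\beta$ runs over the sums of positive roots of that group. Let $[i]$ denote the substitution $e^\beta\mapsto e^{p^i\beta}$.

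\begin{definition}
The integers $w(\lambda,\gamma)$ are defined by
$$\sum_\gamma w(\lambda,\gamma)\,e^\gamma=e^\lambda\;c_{G'}(\eta_0)\prod_{i\geq1}c_{L'}(\eta_i)^{[i]}.\eqno{(1)}$$
\end{definition}

\begin{proposition}
We have $\dim\sL(\lambda)_\gamma=w(\lambda,\gamma)$.
\end{proposition}

\begin{proof}
Put $\beta=\gamma-\lambda$. Let $u$ and $u'$ run over the basis monomials of degrees $\beta$ and $-\beta$ in the positive and negative root vectors respectively. The dimension in question is the rank of the matrix of scalars by which the $u'u$ act on the lowest weight vector. Each entry is a combination of products of binomial coefficients in the values of $-\eta$ on the coroots. Hence, for fixed $\beta$, the rank depends only on $\eta$ modulo a sufficiently high power of $p$. The same is true of the coefficient of $e^{\lambda+\beta}$ in (1). We may therefore replace $\eta$ by an integral weight $\eta_0+p\eta'$ with $\eta'$ dominant for $L'$.

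Now $U$ maps to the algebra of distributions of $G'_1P'$, and the image contains the distributions of $G'_1$ and of $L'$. The Frobenius morphism followed by projection maps $G'_1P'$ to $L'$. So we have the $U$-module
$$W=L_{G'}(\eta_0)^*\otimes(L_{L'}(\eta')^*)^{[1]},$$
with lowest weight $-\eta$. The first factor is simple for $G'_1$ and the second is trivial for $G'_1$. Hence every submodule has the form $L_{G'}(\eta_0)^*\otimes W'$ with $W'$ stable under $L'$, and $W$ is simple. Steinberg's tensor product theorem for $L'$ now gives (1).
\end{proof}

It remains to see which simple modules occur in $\bM$. Divide the columns into classes, with $a$ and $b$ in the same class if $E_a=E_b$. There are at most two classes. Any $\lambda\in\Z^m$ is uniquely of the form $\lambda^0+p\lambda^1$, where the entries of $\lambda^0$ along each class form a restricted partition, that is, successive differences and the last entry lie between $0$ and $p-1$.

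\begin{definition}
We call $\lambda$ admissible if $\lambda^1\in\N^m$, and $\lambda^1_a\geq\lambda^1_b$ whenever $a<b$, $E_a=E_b$ and $\sigma_a=\sigma_b$.
\end{definition}

If $\sigma_a$ is constant on each class, this says just that $\lambda$ is a partition along each class.

\begin{lemma}
If all weights of $\sL(\lambda)$ lie in $\N^m$ then $\lambda$ is admissible. If $\lambda$ is admissible then $\sL(\lambda)$ is a subquotient of $\bM$.
\end{lemma}

\begin{proof}
Let $U'$ be the subalgebra of $U$ defined by the torus and the roots with $|\alpha|=0$. These are the roots of the product $\Gamma$ of one general linear group for each class. Let $\Gamma_0$ be the Levi subgroup of $\Gamma$ which separates the columns according to sign. With our ordering of the roots, lowest weights for $\Gamma$ are highest weights in the customary sense. Let $\sL'(\lambda)$ be the simple $U'$-module of lowest weight $\lambda$. Its weights are weights of $\sL(\lambda)$, and the proof of Proposition 1.3 applies to it.

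Suppose that these weights lie in $\N^m$. Then $\sL'(\lambda)$ is finite dimensional, so the product (1) for $U'$ is finite. This means that $\lambda^1$ satisfies the inequalities $\lambda^1_a\geq\lambda^1_b$ of Definition 1.4, and then
$$\sL'(\lambda)=L_\Gamma(\lambda^0)\otimes L_{\Gamma_0}(\lambda^1)^{[1]}.$$
For each $a$ the first factor has a weight whose $a$th entry is less than $p$. Hence $\lambda^1_a\geq0$, and $\lambda$ is admissible.

Now let $\lambda$ be admissible, and let $\mu$ be obtained by sorting $\lambda^1$ along each class. Then $L_{\Gamma_0}(\lambda^1)$ is a composition factor of $L_\Gamma(\mu)$. So $\sL'(\lambda)$ is a $U'$-composition factor of the polynomial $\Gamma$-module $L_\Gamma(\lambda^0+p\mu)$.

For each class $C$ choose $|C|$ standard basis vectors of the corresponding module $E_a$, in such a way that all contractions between chosen vectors vanish. This is possible since $n\geq m$. Let $Z\subseteq\bM$ be spanned by the monomials of total degree $|\lambda|$ in the chosen vectors. It is a $U'$-module, and is killed by the basis elements of $U$ of positive order attached to roots with $|\alpha|=-2$. Its character is that of the degree $|\lambda|$ part of the ring of polynomial functions on $\Gamma$, which contains every simple polynomial module of that degree. Characters of simple $U'$-modules are linearly independent, so there are submodules $Z_1\subset Z_2\subseteq Z$ with $Z_2/Z_1\cong\sL'(\lambda)$. By the basis of $U$, the module $UZ_2/UZ_1$ has $Z_2/Z_1$ as its part of lowest total degree. It therefore has $\sL(\lambda)$ as a quotient.
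\end{proof}

\section{Invariant linear forms}

In this section we study $G$-homomorphisms between the modules $\bS_r$. For the rest of the paper we assume:
$$n\geq m^2+3m+4,\qquad\hbox{or else}\qquad G=\GL_n,\quad d=0,\quad n\geq m.\eqno{(*)}$$
The second alternative applies when all the $V_a$ are equal.

We choose a decomposition $E=E^1\oplus E^0\oplus E^{-1}$. For $\Sp(E)$ and $\SO(E)$ the spaces $E^{\pm1}$ are isotropic of dimension $m$ and orthogonal to $E^0$. For $\GL(E)$, the dimension of $E^1$ is the number of columns with $V_a=E$, and that of $E^{-1}$ is the number with $V_a=E^*$. The one-parameter subgroup of $G$ which acts on $E^i$ with weight $i$ grades every $G$-module, and we call this grading the \emph{height}.

We denote the variables of $\bS$ of heights $1$, $0$ and $-1$ by the letters $x$, $z$ and $y$. The variables $x$ are the entries of one or two square matrices, one for each value of $V_a$. Let $o$ be the point of ${\rm Spec}\,\bS$ at which these matrices are the identity and $y=z=0$.

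Let $\bar G$ be the classical group on $E^0$, of rank $n-m$. Let $Q$ be the product of $\bar G$ with the unipotent radical of the stabiliser of the flag $E^{-1}\subseteq E^{-1}\oplus E^0$. Then $Q$ preserves the ideal ${\mathfrak m}$ generated by the $y$ and $z$, and acts trivially on $\bS/{\mathfrak m}=K[x]$. In particular it fixes $o$.

Let $I$ be the ideal generated by $q_1,\ldots,q_d$, let $R_k$ be the space of forms of degree $k$ in these elements, and put $I^k_r=I^k\cap\bS_r=R_k\bS_{r-2k}$. All heights in $I^k_r$ are at most $r-2k$, and its part of height $r-2k$ is $R_kK[x]_{r-2k}$.

\begin{lemma}
We have $I^k/I^{k+1}\cong R_k\otimes\bS/I$. Let $\rho_k:I^k\to R_k$ be obtained by evaluating the second factor at $o$. If $W$ is a $G$-submodule of $I^k_r$ not contained in $I^{k+1}$ then $\rho_k(W)\neq0$, and the greatest height in $W$ is $r-2k$.
\end{lemma}

\begin{proof}
Consider the open subset of ${\rm Spec}\,\bS$ on which the columns of each kind are linearly independent. The map $(q_1,\ldots,q_d)$ is smooth there, and the complement has codimension at least $N-m+1>d$. Hence the $q_i$ form a regular sequence, and the zero scheme of $I$ is generically reduced, so reduced. By Witt's theorem (or linear algebra, for $\GL_n$) its intersection with the open subset is the orbit $Go$. This orbit is therefore dense.

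The first assertion follows from regularity. A non-zero $G$-submodule of $R_k\otimes\bS/I$ cannot vanish at $o$, by density, so $\rho_k(W)\neq0$. Finally, the restriction of $\rho_k$ to $I^k_r$ vanishes in all heights other than $r-2k$.
\end{proof}

Next we define some invariant operators. Arrange the variables of $\bS$ into one or two matrices $t$ with $N$ rows, one for each value of $V_a$, and let $\xi$ denote generic square matrices of the matching sizes. We define $\kappa_\bk$ by
$$f(t+t\xi)=\sum_\bk\xi^\bk\,\kappa_\bk(f),\qquad f\in\bS.$$
By Taylor's formula $\kappa_\bk$ is an invariant element of $S^{|\bk|}V\otimes D^{|\bk|}V^*$. It is the action of a distribution on the general linear groups which permute columns of the same kind. So it lies in the algebra generated by the $X_\alpha^{(k)}$, $\alpha\in\Phi_0$, and the binomial coefficients in the Euler operators of the columns. If $f\in\bS_{|\bk|}$ then $\kappa_\bk(f)(o)$ is the coefficient of $x^\bk$ in $f$.

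For $\bu\in\N^d$ put $\Delta^{(\bu)}=\prod_i\Delta_i^{(u_i)}$. For $r=|\bk|+2|\bu|$ we define a linear form on $\bS_r$ by
$$\phi_{\bk,\bu}(f)=(\kappa_\bk\Delta^{(\bu)}f)(o)=\hbox{the coefficient of $x^\bk$ in $\Delta^{(\bu)}f$}.$$
It is $Q$-invariant. We say that a linear form on $\bS_r$ has \emph{depth} $j$ if it vanishes in all heights other than $r-j$. Thus $\phi_{\bk,\bu}$ has depth $2|\bu|$.

The key point of the following result is that $r$ is unrestricted.

\begin{proposition}
Suppose that $n\geq m^2+3m+4$ and $j\leq2(p-1)(d+1)$. Then every $Q$-invariant linear form on $\bS_r$ of depth $j$ is a linear combination of the $\phi_{\bk,\bu}$ with $2|\bu|=j$. For $j=0$ this holds whenever $n\geq m$.
\end{proposition}

\begin{proof}
The part of $\bS_r$ of height $r$ is $K[x]_r$, which proves the last statement. Let $V^{\leq0}$ be the span of the variables $y$ and $z$, and $V^0$ the span of the $z$. We first prove the following.

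\medskip

\emph{Claim.} Let $s\leq2(p-1)(d+1)$. A $Q$-invariant linear form $\psi$ on $S^s(V^{\leq0})$ factors through $S^s(V^0)$, and is there a combination of the $\Delta^{(\bu)}$ with $2|\bu|=s$.

\medskip

We may fix the column degrees $\alpha=(\alpha_1,\ldots,\alpha_m)$, with sum $s$. Cut each $\alpha_a$ into as few parts as possible, all less than $p$. This gives a composition $\beta$ with $m'\leq s/(p-1)+m\leq2d+m+2$ parts. Since $2d\leq m^2+m$, we have
$$m'+2\leq n-m.\eqno{(2)}$$
A symmetric power of degree less than $p$ is spanned by powers of vectors. So $\psi$ is determined by the polynomial function
$$\Psi(v_1,\ldots,v_{m'})=\psi(v_1^{\beta_1}\cdots v_{m'}^{\beta_{m'}}),$$
where $v_i$ lies in the part of $V^{\leq0}$ belonging to the appropriate column. The unipotent radical of $Q$ adds to the $y$-components of the $v_i$ an arbitrary linear function of their $z$-components. (For $\GL_n$ there are two independent such functions, one for vectors and one for covectors.) By (2) the $z$-components of the vectors of each kind are generically independent. Hence $\Psi$ does not depend on the $y$-components, and $\psi$ factors through $S^s(V^0)$.

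We now use the first fundamental theorem, \cite{DP}. It states that the polynomial invariants of $\bar G$ on several vectors and covectors are generated by the pairings, provided, in the orthogonal case, that there are fewer than $\dim E^0$ vectors. For at most $n-m$ vectors and covectors the pairings are algebraically independent, since they can take arbitrary values.

Pull $\psi$ back to the $s$-fold tensor product. Let ${\mathcal C}$ be the space of formal linear combinations of complete contractions of that tensor product. It is a permutation module for the Young subgroup $\Sigma_\alpha$, with signs in the symplectic case, and it maps equivariantly to the linear forms on the tensor product.

Let $\beta'$ be any refinement of $\alpha$ with at most $n-m$ parts, all less than $p$. The orbit sums form a basis of the $\Sigma_{\beta'}$-invariants in ${\mathcal C}$. (In the symplectic case we omit the orbits in which two places in the same part are contracted.) Orbits have size prime to $p$. Hence, on tensors $v_1^{\otimes\beta'_1}\otimes v_2^{\otimes\beta'_2}\otimes\cdots$, the orbit sums evaluate to non-zero multiples of the distinct monomials in the pairings of multidegree $\beta'$. It follows that the $\Sigma_{\beta'}$-invariants in ${\mathcal C}$ map bijectively to the forms invariant under both $\bar G$ and $\Sigma_{\beta'}$.

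In particular $\psi$ is represented by a $\Sigma_\beta$-invariant element $c\in{\mathcal C}$. Let $\tau\in\Sigma_\alpha$ be a transposition of adjacent places in different parts of $\beta$. Refine $\beta$ to $\beta'$ by making these two places into parts of size one. By (2), $\beta'$ has at most $n-m$ parts. Both $c$ and $\tau c$ are $\Sigma_{\beta'}$-invariant and represent $\psi$, so $c=\tau c$. Thus $c$ is $\Sigma_\alpha$-invariant, and is a combination of $\Sigma_\alpha$-orbit sums. Such an orbit is specified by the number $u_i$ of contractions made between each pair of columns, and its sum is $\pm\Delta^{(\bu)}$. This proves the claim.

Now let $\phi\neq0$ be $Q$-invariant of depth $j$. A monomial of degree $r$ and height $r-j$ satisfies $2\deg_y+\deg_z=j$. So the largest $s$ such that $\phi$ is non-zero on ${\mathfrak m}^s$ is at most $j$. The form $\phi$ induces a $Q$-invariant form on the degree $r$ part of
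$${\mathfrak m}^s/{\mathfrak m}^{s+1}\cong K[x]\otimes S^s(V^{\leq0}),$$
and $Q$ acts trivially on $K[x]$. By the claim this form is non-zero on some monomial free of $y$, so $s=j$. Again by the claim, $\phi$ agrees on ${\mathfrak m}^j$ with a combination of the $\phi_{\bk,\bu}$. The difference is $Q$-invariant of depth $j$ and vanishes on ${\mathfrak m}^j$. By what we have just shown, it is zero.
\end{proof}

We put $k_0=(p-1)d+1$.

\begin{corollary}
No non-zero direct summand of the $G$-module $\bS_r$ is contained in $I^{k_0}$.
\end{corollary}

\begin{proof}
If $d=0$ then $I=0$, so suppose that $d>0$. Let $Y$ be such a summand, with projection $\pi:\bS_r\to Y$, and let $k\geq k_0$ be maximal with $Y\subseteq I^k$. By Lemma 2.1, some coordinate $\phi$ of $\rho_k\pi$ is non-zero on $Y$. It is a $Q$-invariant form on $\bS_r$ of depth $2k$. The part of $Y$ of height $r-2k$ lies in $R_kK[x]$. So $\phi(q^\bv f)\neq0$ for some $f\in K[x]_{r-2k}$ and some monomial $q^\bv$ of degree $k$.

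Since $k>(p-1)d$ we can write $q^\bv=gq_i^p$ with $g\in R_{k-p}$. The form $h\mapsto\phi(gh)$ on $\bS_{r-2k+2p}$ is $Q$-invariant of depth $2p\leq2(p-1)(d+1)$. By Proposition 2.2 it is a combination of the $\phi_{\bk,\bu}$. But $\Delta^{(\bu)}$ commutes with $q_i^p$, by Lemma 1.1, and $q_i\in{\mathfrak m}$. Hence each $\phi_{\bk,\bu}$ vanishes on $q_i^pf$, a contradiction.
\end{proof}

Let ${\mathcal A}\subseteq\D^G$ be the span of the operators $q^\bv\kappa_\bk\Delta^{(\bu)}$. Let ${\mathcal J}$ be the set of $D\in\D^G$ such that, for every $s$, all heights in $D(\bS_s)$ are at most $s-2k_0$. Homomorphisms preserve height, so ${\mathcal J}$ is a left ideal of $\D^G$. Both ${\mathcal A}$ and ${\mathcal J}$ are graded by the column degrees.

\begin{corollary}
We have $\D^G={\mathcal A}+{\mathcal J}$.
\end{corollary}

\begin{proof}
It is enough to consider a non-zero invariant $D\in S^{r'}V\otimes D^rV^*$, which we identify with a homomorphism $\bS_r\to\bS_{r'}$. Let $k$ be maximal such that its image lies in $I^k$, and put $j=r-r'+2k$. Then $D\in I^k\D$, so all heights in $D(\bS_s)$ are at most $s-j$. If $j\geq2k_0$ then $D\in{\mathcal J}$.

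Suppose that $j<2k_0$. The coordinates of $\rho_kD$, with respect to the basis $\{q^\bv\}$ of $R_k$, are $Q$-invariant forms on $\bS_r$ of depth $j$. Proposition 2.2 applies to them. (Under the second alternative in $(*)$ we have $k=0$ and, by the action of the centre, $r=r'$, so that $j=0$.) Hence there is a combination $A$ of operators $q^\bv\kappa_\bk\Delta^{(\bu)}$, with $|\bv|=k$, lying in $S^{r'}V\otimes D^rV^*$, such that $\rho_k(D-A)=0$ on $\bS_r$. By Lemma 2.1, $D-A$ maps $\bS_r$ into $I^{k+1}$. Repeating this step finitely many times gives the result.
\end{proof}

\section{The decomposition in general}

We return to the modules $M(\gamma)$, in which symmetric and divided powers may both occur. Recall that the radical $\rad(M,M')$ consists of the homomorphisms $\theta:M\to M'$ such that $\theta'\theta$ is nilpotent for every $\theta':M'\to M$. For $Y$ indecomposable, the dimension of $\Hom_G(Y,M)/\rad(Y,M)$ is the multiplicity of $Y$ as a summand of $M$.

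\begin{lemma}
(i) Every $G$-homomorphism $M(\gamma)\to M(\gamma')$ is induced by an element of $\D^G$ which is homogeneous for the column degrees.

(ii) If $D\in\D$ preserves the column degrees and is nilpotent on every $\bS_s$, then it is nilpotent on every $M(\gamma)$.
\end{lemma}

\begin{proof}
(i) For a column with $\sigma_a=1$, consider the products in $\D$ of an element of $S^{\gamma'_a}V_a$ on the left with an element of $D^{\gamma_a}V_a^*$ on the right. Their span maps isomorphically to $\Hom_K(S^{\gamma_a}E_a,S^{\gamma'_a}E_a)$. For a column with $\sigma_a=-1$, use instead $D^{\gamma'_a}V_a^*$ on the left and $S^{\gamma_a}V_a$ on the right. The right factor maps $D^{\gamma_a}E_a$ to $K$, so this span maps isomorphically to $\Hom_K(D^{\gamma_a}E_a,D^{\gamma'_a}E_a)$. The product over all columns is a $G$-submodule of $\D$ which maps isomorphically to $\Hom_K(M(\gamma),M(\gamma'))$. Now take invariants.

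(ii) Choose $p^e$ larger than the order of $D$ and all the $\gamma_a$. In the Laurent polynomial description of $\bM$, multiplication by $\prod t_{ia}^{-p^e}$, over all variables in the columns with $\sigma_a=-1$, defines a linear map $\bS\to\bM$. It commutes with $D$. It maps onto $M(\gamma)$ the component of $\bS$ whose column degrees are $\gamma_a$ for $\sigma_a=1$ and $N(p^e-1)-\gamma_a$ for $\sigma_a=-1$.
\end{proof}

\begin{proposition}
For every $G$-homomorphism $\theta:M(\gamma)\to M(\gamma')$ there is an element $u\in U$, of degree $\gamma'-\gamma$, such that $\theta-u$ lies in the radical.
\end{proposition}

\begin{proof}
By Lemma 3.1(i) and Corollary 2.4, $\theta$ is induced by $A+D$, with $A\in{\mathcal A}$ and $D\in{\mathcal J}$ homogeneous. Binomial coefficients in the Euler operators act by scalars on each component of $\bM$. So $A$ acts on $M(\gamma)$ as an element of $U$.

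Any $\theta':M(\gamma')\to M(\gamma)$ is induced by a homogeneous $D'\in\D^G$. The product $D'D$ lies in ${\mathcal J}$ and preserves the column degrees. By Lemma 2.1 it maps each $\bS_s$ into $I^{k_0}$. By Fitting's lemma, the image of a high power of it is a direct summand of $\bS_s$, which is zero by Corollary 2.3. So $D'D$ is nilpotent on each $\bS_s$, and hence on $M(\gamma)$, by Lemma 3.1(ii). Thus $D$ induces an element of the radical.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
Assume $(*)$. There are pairwise non-isomorphic indecomposable $G$-modules $Y(\lambda)$, one for each admissible $\lambda$, such that
$$M(\gamma)\cong\bigoplus_{\lambda\ {\rm admissible}}Y(\lambda)^{\oplus w(\lambda,\gamma)}$$
for all $\gamma\in\N^m$, where $w(\lambda,\gamma)$ is given by (1). The module $Y(\lambda)$ is the unique indecomposable summand of $M(\lambda)$ which is not a summand of any $M(\gamma)$ with $\ell(\gamma)<\ell(\lambda)$.
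\end{theorem}

\begin{proof}
Let $Y$ be an indecomposable summand of some $M(\gamma)$, and put
$$\sL_Y=\bigoplus_\gamma\Hom_G(Y,M(\gamma))/\rad(Y,M(\gamma)).$$
Homomorphisms between the $M(\gamma)$ act on $\sL_Y$ by composition, and the radical acts as zero. For this action the $\sL_Y$ are simple and pairwise non-isomorphic, by the Krull-Schmidt theorem. By Proposition 3.2 each homomorphism acts on all the $\sL_Y$ simultaneously as some element of $U$. Hence the $\sL_Y$ are simple and pairwise non-isomorphic as weight modules for $U$.

The weights of $\sL_Y$ lie in $\N^m$, so $\ell$ attains a minimum on them and $\sL_Y\cong\sL(\lambda)$ for some $\lambda$. By Lemma 1.5, $\lambda$ is admissible, and we put $Y=Y(\lambda)$. The multiplicity of $Y(\lambda)$ in $M(\gamma)$ is $\dim\sL(\lambda)_\gamma$, which is $w(\lambda,\gamma)$ by Proposition 1.3.

It remains to show that every admissible $\lambda$ arises. Let $U_0$ be the part of $U$ of degree zero. By Lemma 1.5, the one dimensional $U_0$-module $\sL(\lambda)_\lambda$ is a composition factor of $M(\lambda)$. The composition factors of $M(\lambda)$ over $\End_G(M(\lambda))$ are among the $(\sL_Y)_\lambda$, and these remain simple over $U_0$, by Proposition 3.2. So $\sL(\lambda)_\lambda\cong(\sL_Y)_\lambda$ for some $Y$. Both $\sL(\lambda)$ and $\sL_Y$ are then the unique simple graded quotient of $U\otimes_{U_0}\sL(\lambda)_\lambda$, so they are isomorphic.

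The last assertion holds because $w(\lambda,\lambda)=1$ and, for $\gamma\neq\lambda$, we have $w(\lambda,\gamma)=0$ unless $\ell(\gamma)>\ell(\lambda)$.
\end{proof}

The formula is unitriangular, so it also determines the character of each $Y(\lambda)$. For given $m$ and $p$, the only data required, for all $n$ and all degrees, are the characters of the finitely many restricted simple modules for $G'$ and for the derived group of $L'$.

Now split the columns into the first $m'$ and the last $m-m'$. Condition $(*)$ is inherited by both sets. We mark the objects attached to them with subscripts $1$ and $2$.

\begin{corollary}
We have $Y_1(\lambda)\otimes Y_2(\mu)\cong\bigoplus_\nu Y(\nu)^{\oplus c^\nu_{\lambda\mu}}$, where the multiplicities are determined by the identities
$$\ch\sL(\nu)=\sum_{\lambda,\mu}c^\nu_{\lambda\mu}\,\ch\sL_1(\lambda)\,\ch\sL_2(\mu).$$
\end{corollary}

\begin{proof}
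The tensor product is a summand of $M(\lambda,\mu)$, so it is a direct sum of modules $Y(\nu)$. Count the occurrences of $Y(\nu)$ on the two sides of $M(\gamma,\gamma')=M_1(\gamma)\otimes M_2(\gamma')$. This gives the identity. The products on the right have distinct lowest terms, so the coefficients are determined.
\end{proof}

We make the theorem explicit for the modules closest to those of \cite{DM}. We write $\chi(a,b)$ for the Weyl character of $\GL_n$ with highest weight $(a,0,\ldots,0,-b)$. For $c=\sum_ic_ip^i$, written in base $p$, we put $c_J=\sum_{i\in J}c_ip^i$.

\begin{corollary}
Let $G=\GL_n$ with $n\geq2$. Then
$$S^rE\otimes(S^sE)^*\cong\bigoplus_uY(r-u,s-u),$$
where $u$ runs over the integers $0\leq u\leq\min(r,s)$ such that $p$ does not divide $\binom{r+s+n-1-u}{u}$. Moreover, with $c=a+b+n-1$, we have
$$\ch Y(a,b)=\sum_J\chi(a-c_J,b-c_J),$$
where $J$ runs over the subsets of $\{i\mid c_i\neq0\}$ with $c_J\leq\min(a,b)$.
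\end{corollary}

\begin{proof}
Here $\Phi=\Phi_0=\{\pm(\ep_1+\ep_2)\}$ and every element of $\N^2$ is admissible. For $\lambda=(r-u,s-u)$ we have $\eta=2u-r-s-n$. By (1), $w(\lambda,(r,s))$ is $1$ if each digit of $u$ is at most the corresponding digit of $\eta$, and is $0$ otherwise. By Lucas's theorem the condition is that $\binom{\eta}{u}=\pm\binom{r+s+n-1-u}{u}$ is prime to $p$.

Put $h=r+s+n-1$. The condition says that there are no carries in adding $u$ and $c=h-2u$. Let $0\leq j\leq\min(r,s)$. If $j=u+c_J$, for such a $u$ and a set $J$ of non-zero places of $c$, then $h-j=u+(c-c_J)$. So the digits of $u$ are the minima of those of $j$ and $h-j$, and $J$ is the set of places at which the digit of $j$ is the larger. Conversely, these $u$ and $J$ have the required properties. Thus each $j$ has exactly one such expression. The character of $S^rE\otimes(S^sE)^*$ is $\sum_j\chi(r-j,s-j)$. So the proposed characters satisfy the unitriangular equations which determine the $\ch Y(a,b)$.
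\end{proof}

\begin{example}\rm
Take $n=2$ in Corollary 3.5 and restrict to $\SL_2$, which does not change the endomorphism algebra. The summand of highest weight $r+s-2u$ occurs precisely when $u\leq\min(r,s)$ and there are no carries in adding $u$ and $r+s-2u+1$. This is the criterion of \cite[Theorems $1.7'$ and 3.5]{DM}.

For general $n$ prime to $p$, the module $Y(1,1)$ is the Lie algebra of $\SL_n$. Taking $s=r\geq1$ and $u=r-1$, we see that it is a summand of $\End_K(S^rE)$ if and only if $p$ does not divide $\binom{r+n}{n+1}$. For $n=2$ this is the result of Goodbourn which is recovered in \cite[Example 1.10]{DM}.
\end{example}

In the remaining examples $\overline c$ denotes the least non-negative residue of $c\in\Z_{(p)}$ modulo $p$. All multiplicities in them are one.

\begin{example}\rm
Let $G=\GL_n$ with $n\geq14$. For both of the following modules $\Phi_0$ is empty, so only the lowest digit contributes.

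The summands of $S^rE\otimes D^sE$ are the $Y(r+u,s-u)$ with $0\leq u\leq s$ and $u\leq\overline{r-s+2u}\leq r+u$.

The summands of $S^rE\otimes S^s(E^*)$ are the $Y(r-u,s-u)$ with $0\leq u\leq\min(r,s)$ and $u\leq\overline{2u-r-s-n}$.

In each case there are at most $p$ summands. For $n=2$ the first module has the same restriction to $\SL_2$ as the module of Corollary 3.5, for which the number of summands is unbounded. So the condition $n\geq m$ would not suffice in Theorem 3.3 when $L'\neq G'$.
\end{example}

\begin{example}\rm
Let $G=\SO(E)$ with $n\geq8$. The summands of $S^rE$ are the $Y(r-2u)$ with $0\leq2u\leq r$ and $u\leq\overline{2u-r-N/2}$.

Let $G=\Sp(E)$ with $n\geq14$, and consider $S^rE\otimes D^sE$. Here $\Phi$ has type $A_1\times A_1$ and $\Phi_0$ is one of the two components, so both kinds of behaviour appear together. The summands are the $Y(\lambda)$ with $\lambda=(r+u-v,\,s-u-v)$, where $u,v\geq0$ satisfy
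$$u+v\leq s,\qquad u\leq\overline{\lambda_1-\lambda_2}\leq\lambda_1,\qquad p\nmid\binom{r+s+N-1-v}{v}.$$
\end{example}

\end{document}
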